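\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{The Minkowski problem for pseudo-cones\\ with weights of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\D}{{\rm d}}
\newcommand{\hb}{\overline h}
\newcommand{\vv}{{\mathfrak v}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
A pseudo-cone in $\R^n$ with given recession cone, together with a weight $\Theta$ that is homogeneous of degree $-q$, determines a weighted surface area measure. Schneider proved that for $n-1<q<n$ every nonzero finite measure arises in this way. We characterize the weighted surface area measures, finite or infinite, for every real $q$. For the unweighted Minkowski problem we obtain, in all dimensions, a necessary and sufficient condition in terms of an explicit potential. We also answer Schneider's uniqueness question. For $q>n-1$, uniqueness fails in general, but it holds if $\Theta^{-1/q}$ is convex.
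\end{abstract}

\section{Introduction}\label{sec1}

Let $C\subset\R^n$, $n\ge2$, be a pointed closed convex cone with interior points, and let $C^\circ=\{x:\langle x,y\rangle\le0\mbox{ for all }y\in C\}$. A {\em $C$-pseudo-cone} is a nonempty closed convex set $K\subset C$ that misses the origin $o$ and has recession cone $C$. The family of these sets is denoted by $ps(C)$. We put
$$ \Omega_C:=\Sn\cap{\rm int}\,C,\qquad \Omega:=\Sn\cap{\rm int}\,C^\circ,$$
and fix $\vv\in\Omega_C$ with $-\vv\in\Omega$. The support function $h_K$ of $K\in ps(C)$ is nonpositive on $C^\circ$, and we write $\hb_K:=-h_K$.

\begin{definition}\label{D1}
A {\em weight of degree $-q$}, where $q\in\R$, is a continuous function $\Theta:C\setminus\{o\}\to(0,\infty)$ with $\Theta(\lambda y)=\lambda^{-q}\Theta(y)$ for $\lambda>0$.
\end{definition}

Let $\nu_K$ be the outer unit normal of $K$, defined at those points of $\partial K\cap{\rm int}\,C$ where it is unique, and let $\Ha^k$ be the $k$-dimensional Hausdorff measure. The weighted surface area measure and the weighted covolume of $K$ are
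$$ S^\Theta_{n-1}(K,\omega):=\int_{\nu_K^{-1}(\omega)}\Theta\,\D\Ha^{n-1},\qquad V_\Theta(K):=\int_{C\setminus K}\Theta\,\D\Ha^n,$$
where $\omega\subset\Omega$ is a Borel set. The first is always finite on compact sets. The {\em weighted Minkowski problem} for a measure $\varphi$ on $\Omega$ is to find $K\in ps(C)$ with $S^\Theta_{n-1}(K,\cdot)=\varphi$.

We need three subclasses of $ps(C)$. We call $K$ {\em tight} if $\nu_K(y)\in\Omega$ for $\Ha^{n-1}$-almost all $y\in\partial K\cap{\rm int}\,C$. The set $K$ is {\em $C$-asymptotic} if $h_K=0$ on $\partial\Omega$; by \cite[Sect.~2]{SZ}, this means that $\partial K$ approaches $\partial C$ at infinity. For compact $\omega\subset\Omega$, the class $\K(C,\omega)$ consists of the $C$-pseudo-cones that are intersections of $C$ with halfspaces having outer normals in $\omega$. Its members are $C$-asymptotic, and $C$-asymptotic sets are tight.

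Schneider \cite{Sch24b} introduced the weighted problem and solved it for $n-1<q<n$. Wang, Xu, Zhou and Zhu \cite{WXZZ} solved it for finite measures if $0\le q<n-1$, with uniqueness in $\K(C,\omega)$. For $\Theta(y)=\|y\|^{-q}$ it is a case of the $L_p$ dual Minkowski problem, which Ai, Yang and Ye \cite{AYY} treated for measures with compact support.

If $q\le n-1$, the measures can be infinite, and much less is known. For $\Theta=1$, finite measures were settled in \cite{Sch18,Sch21}, and growth conditions that are either necessary or sufficient appear in \cite{Sch21,Sch24a}. Semenov and Zhao \cite{SZ}, who trace the problem for $C$-asymptotic sets back to Aleksandrov, solved the unweighted problem for $n=2$. They also showed that the natural analogues of their condition fail in higher dimensions. For recent work on the equivalent Monge--Amp\`ere equation we refer to Le \cite{Le}.

Our first result covers all degrees and all measures. For a finite Borel measure $\psi$ on $\Omega$ and $q<n-1$, let
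$$ \En(\psi):=\sup_{L\in ps(C)}\Big\{\int_\Omega\hb_L\,\D\psi-V_\Theta(L)\Big\},$$
which is finite. We denote by $\varphi_\omega$ the restriction of $\varphi$ to $\omega$ and by $\delta_u$ the unit mass at $u$.

\begin{theorem}\label{T1}
Let $\Theta$ be a weight of degree $-q$, and let $\varphi$ be a nonzero Borel measure on $\Omega$, finite on compact sets. There exists $K\in ps(C)$ with $S^\Theta_{n-1}(K,\cdot)=\varphi$ if and only if
\begin{itemize}
\item[\rm(a)] in the case $q>n-1$: \ $\varphi(\Omega)<\infty$;
\item[\rm(b)] in the case $q=n-1$: \ $\int_\Omega\hb_L\,\D\varphi\le V_\Theta(L)$ for all $L\in ps(C)$;
\item[\rm(c)] in the case $q<n-1$: \ $\sup\{\En(\varphi_\omega+\delta_{-\vv})-\En(\varphi_\omega):\omega\subset\Omega\mbox{ compact}\}<\infty$.
\end{itemize}
If $q\ne n-1$ and $\varphi$ is finite, then there is a tight solution.
\end{theorem}

Condition (c) says that adding one unit of mass costs a bounded amount of energy. It is variational in nature. In two cases, including the unweighted problem, we can replace it by a condition that involves no pseudo-cones.

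Put $d:=n-1$ and $D:=\{x\in\vv^\perp:x-\vv\in{\rm int}\,C^\circ\}$. This is a bounded, open, convex neighbourhood of $o$ in $\vv^\perp\cong\R^d$. We identify $D$ with $\Omega$ by $x\mapsto(x-\vv)/\|x-\vv\|$, so that $\varphi$ is also a measure on $D$. A pair $(x,z)$ with $z=(z_1,\dots,z_d)$ is called a {\em cross} if all points $x\pm z_i$ lie in $D$. Its {\em value} is
$$ \gamma(x,z):=\Big[\,|\det(z_1,\dots,z_d)|\;\varphi\big(x+\tfrac12{\rm conv}\{\pm z_1,\dots,\pm z_d\}\big)\Big]^{1/d}.$$

\begin{definition}\label{D2}
Consider finite rooted trees whose nodes carry points of $D$. Every inner node, with point $y$ say, is assigned a cross $(y,z)$ and has $2d$ successors, carrying the points $y\pm z_i$. The {\em potential} of $\varphi$ at $x\in D$ is
$$ W_\varphi(x):=\sup\sum_{\rm inner\ nodes}(2d)^{-\rm depth}\,\gamma(y,z),$$
where the supremum extends over all such trees whose root (of depth $0$) carries $x$.
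\end{definition}

The potential is a discrete relative of Gaveau's control formula for the complex Monge--Amp\`ere equation \cite{Gav}. It plays the part that Wolff potentials play in Labutin's estimates \cite{Lab}. In the next theorem, $\omega(\tau)$ is the set of all $u\in\Omega$ with spherical distance at least $\tau$ from $\partial\Omega$.

\begin{theorem}\label{T2}
Let $\Theta$ and $\varphi$ be as in Theorem $\ref{T1}$.

{\rm(a)} Let $q=0$. A solution exists if and only if $W_\varphi(o)<\infty$. In that case there is a largest solution $K$, and
$$ c^{-1}W_\varphi(x)\le\hb_K(x-\vv)\le c\,W_\varphi(x)\quad\mbox{for }x\in D,$$
where $c$ depends only on $C,\vv,\Theta$. A $C$-asymptotic solution exists if and only if $W_\varphi(x)\to0$ as $x\to\partial D$.

{\rm(b)} Let $n=2$ and $q<1$. A solution exists if and only if
$$\int_0^1\varphi(\omega(\tau))^{1/(1-q)}\,\D\tau<\infty.$$
\end{theorem}

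For $\Theta=1$, the condition in (b) is that of \cite{SZ}.

Schneider \cite{Sch24b} gave non-tight examples against uniqueness and asked whether the solution is unique within $\K(C,\omega)$. The answer depends on the weight.

\begin{theorem}\label{T3}
Let $q>n-1$.

{\rm(a)} Suppose that $\Theta^{-1/q}$ is convex. If $K,L\in ps(C)$ are tight and $S^\Theta_{n-1}(K,\cdot)=S^\Theta_{n-1}(L,\cdot)$, then $K$ is a translate of $L$. If both are $C$-asymptotic, or if $\Theta(y)=\|y\|^{-q}$, then $K=L$.

{\rm(b)} For every two-point set $\omega\subset\Omega$ there are a weight $\Theta$ of degree $-q$ and sets $K,L\in\K(C,\omega)$, not translates of each other, with $S^\Theta_{n-1}(K,\cdot)=S^\Theta_{n-1}(L,\cdot)$.
\end{theorem}

Part (a) applies to both model weights of \cite{Sch24b}, namely $\|y\|^{-q}$ and $\langle y,\vv\rangle^{-q}$. For the first of them, the weighted surface area measure is thus a bijection from the tight pseudo-cones onto the nonzero finite measures on $\Omega$.

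Sections \ref{sec2} and \ref{sec3} collect basic facts. Section \ref{sec4} contains a variational lemma and a comparison principle, from which Theorem \ref{T1} follows in Section \ref{sec5}. The estimate for Monge--Amp\`ere measures in Section \ref{sec6} leads to Theorem \ref{T2}, and the study of Minkowski sums in Section \ref{sec8} leads to Theorem \ref{T3}.

\section{Preliminaries on pseudo-cones}\label{sec2}

The facts in this section can be found in \cite{Sch24a,Sch24b} or follow at once from the definitions. We reserve $u$ for vectors in ${\rm cl}\,\Omega$ and $v$ for vectors in $\Omega_C$, so that $\langle u,v\rangle<0$. The function $\kappa(u):=\inf_v|\langle u,v\rangle|$ is continuous, and it is positive on $\Omega$.

Let $K\in ps(C)$. The function $\hb_K$ is concave and upper semicontinuous on $C^\circ$, and continuous in the interior. Let $b(K)$ be the distance of $K$ from $o$, let $\varrho_K(v):=\min\{r>0:rv\in K\}$ be the radial function, and for $u\in\Omega$ let $F(K,u)$ be the face of $K$ with outer normal $u$. Then
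\begin{equation}\label{2.1}
\kappa(u)b(K)\le\hb_K(u)\le b(K)\le\varrho_K(v),
\end{equation}
\begin{equation}\label{2.2}
b(K)\le\|y\|\le b(K)/\kappa(u)\quad\mbox{for }y\in F(K,u),\ u\in\Omega,
\end{equation}
\begin{equation}\label{2.3}
\varrho_K(v)=\max_{u\in{\rm cl}\,\Omega}\frac{\hb_K(u)}{|\langle u,v\rangle|}.
\end{equation}
The maximizers in (\ref{2.3}) are the outer unit normals of $K$ at $\varrho_K(v)v$. For almost all $v$ there is only one, denoted by $\alpha_K(v)$. Thus $K$ is tight if and only if $\alpha_K\in\Omega$ almost everywhere.

We write $K_j\to K$ if, for all large $t$, the parts of $K_j$ in the halfspace $\{\langle\cdot\,,\vv\rangle\le t\}$ converge to the corresponding part of $K$ in the Hausdorff metric. Then $b(K_j)\to b(K)$, $\varrho_{K_j}\to\varrho_K$ pointwise and, by (\ref{2.2}), $\hb_{K_j}\to\hb_K$ locally uniformly on $\Omega$. Since limits of normals are normals, $\alpha_{K_j}\to\alpha_K$ almost everywhere. The following selection theorem is \cite[Lem.~1]{Sch24a}.

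\begin{lemma}\label{L1}
If $K_j\in ps(C)$ and $0<\inf_jb(K_j)\le\sup_jb(K_j)<\infty$, then a subsequence converges to an element of $ps(C)$.
\end{lemma}

A $C$-pseudo-cone is determined by its support function on $\Omega$. Lemma \ref{L1} therefore shows that $K_j\to K$ and $L_j\to L$ imply $K_j+tL_j\to K+tL$ for $t>0$.

\section{Weighted surface area measures and covolumes}\label{sec3}

We put
$$ p:=n-q,\qquad \sigma(\D v):=\Theta(v)\,\D v\ \mbox{ on }\Omega_C,\qquad S_K:=S^\Theta_{n-1}(K,\cdot).$$
The radial map $v\mapsto\varrho_K(v)v$ has Jacobian $\varrho_K(v)^{n-1}/|\langle\alpha_K(v),v\rangle|$ (see \cite[Sect.~3]{Sch24b}). Hence, for Borel functions $g\ge0$,
\begin{equation}\label{3.1}
\int_\Omega g\,\D S_K=\int_{\{\alpha_K\in\Omega\}}g(\alpha_K(v))\,\frac{\varrho_K(v)^{p-1}}{|\langle\alpha_K(v),v\rangle|}\,\sigma(\D v).
\end{equation}
In particular, $S_{\lambda K}=\lambda^{p-1}S_K$.

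\medskip\noindent{\bf Remark.} Lemmas \ref{L2}, \ref{L3} and \ref{L4} use only formula (\ref{3.1}). They remain true for any real $p$ and any finite measure $\sigma$ on $\Omega_C$ with the same null sets as Lebesgue measure, if $S_K$ is defined by (\ref{3.1}). This will be needed in Section \ref{sec8}.

\begin{lemma}\label{L2}
{\rm(a)} For $K,L\in ps(C)$,
$$\int\hb_L\,\D S_K\le\int\varrho_K^{p-1}\varrho_L\,\D\sigma,$$
with equality if $L=K$ and $K$ is tight.

{\rm(b)} For compact $\omega\subset\Omega$ we have $S_K(\omega)\le c\,b(K)^{p-1}$, with $c$ independent of $K$.

{\rm(c)} If $K_j\to K$, then $S_{K_j}\to S_K$ vaguely, that is, for continuous test functions with compact support in $\Omega$.
\end{lemma}

\begin{proof}
Assertion (a) follows from (\ref{2.3}) and (\ref{3.1}). If $\alpha_K(v)\in\omega$, then by (\ref{2.2}) both $\varrho_K(v)/b(K)$ and $|\langle\alpha_K(v),v\rangle|$ lie between positive constants depending only on $C$ and $\omega$. This gives (b). It also shows that in (c) the integrands of (\ref{3.1}), with $g$ extended by zero to ${\rm cl}\,\Omega$, are uniformly bounded. They converge almost everywhere, and (c) follows.
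\end{proof}

Let $\Psi(r):=r^p/p$ if $p\ne0$, and $\Psi(r):=\log r$ if $p=0$. In both cases $\Psi'(r)=r^{p-1}$. We define
$$ V(K):=\int\Psi(\varrho_K)\,\D\sigma\in(-\infty,\infty],\qquad M(K):=\Psi^{-1}\Big(\frac{V(K)}{\sigma(\Omega_C)}\Big).$$
Polar coordinates give $V=V_\Theta$ for $p>0$ and $V(K)=-\int_K\Theta\,\D\Ha^n$ for $p<0$. The mean $M$ is homogeneous of degree one and satisfies $M(K)\ge b(K)$. It is finite if $\varrho_K$ is bounded, and it is lower semicontinuous by Fatou's lemma.

For a weight with $p<1$, the functional $V$ is finite on $ps(C)$. This is clear for $p<0$ and is shown in \cite[Sect.~4]{Sch24b} for $0<p<1$. The case $p=0$ then follows from $\log r\le2r^{1/2}$.

\section{A variational lemma and a comparison principle}\label{sec4}

We use the variational method of \cite{Sch24b}, but work on all of ${\rm cl}\,\Omega$ at once. The differentiation of the radial function goes back to \cite{HLYZ}, and its multiplicative form for pseudo-cones appears in \cite{Sch26}.

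\begin{lemma}\label{L3}
Let $\psi$ be a nonzero finite Borel measure on $\Omega$. There are a tight $K\in ps(C)$ with $V(K)<\infty$ and a number $\lambda>0$ such that $\psi=\lambda S_K$. If $p\ne1$, one can achieve $\lambda=1$. If $p=1$, one can take $\lambda=\|\psi\|$, where
$$ \|\psi\|:=\sup_{L\in ps(C)}\frac1{V(L)}\int\hb_L\,\D\psi.$$
\end{lemma}

\begin{proof}
Let $\Lambda:=\sup\{\int\hb_L\,\D\psi:M(L)\le1\}$. By (\ref{2.1}), $0<\Lambda\le\psi(\Omega)$, and a maximizing sequence $(L_j)$ satisfies $b(L_j)\le1$ and $\liminf b(L_j)\ge\Lambda/\psi(\Omega)$. A subsequence converges to some $K\in ps(C)$. Then $M(K)\le1$, and $\int\hb_K\,\D\psi=\Lambda$ by bounded convergence. By homogeneity, $M(K)=1$.

For a continuous function $g$ on ${\rm cl}\,\Omega$ and $|t|\le1$, define
$$ K_t:=\{y\in C:|\langle y,u\rangle|\ge\hb_K(u)e^{tg(u)}\mbox{ for all }u\in{\rm cl}\,\Omega\}\in ps(C).$$
Then $\hb_{K_t}\ge\hb_Ke^{tg}$, and $\varrho_{K_t}(v)$ is the maximum of $\hb_K(u)e^{tg(u)}/|\langle u,v\rangle|$ over $u$. Let it be attained at $u_t$. We have
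$$ tg(u_0)\le\log\varrho_{K_t}(v)-\log\varrho_K(v)\le tg(u_t).$$
By upper semicontinuity, every accumulation point of $u_t$ for $t\to0$ is a maximizer in (\ref{2.3}). So $u_t\to u_0=\alpha_K(v)$ for almost all $v$. Moreover, $|\Psi(\varrho_{K_t})-\Psi(\varrho_K)|\le c|t|\varrho_K^p$, and $\varrho_K^p$ is integrable. Dominated convergence yields
$$ \frac{\D}{\D t}M(K_t)\Big|_{t=0}=\frac1{\sigma(\Omega_C)}\int g(\alpha_K)\varrho_K^p\,\D\sigma.$$
The function $t\mapsto\Lambda M(K_t)-\int\hb_Ke^{tg}\,\D\psi$ is nonnegative and vanishes at $0$. With $\lambda:=\Lambda/\sigma(\Omega_C)$ we obtain
$$ \int g\,\hb_K\,\D\psi=\lambda\int g(\alpha_K)\varrho_K^p\,\D\sigma.$$
Thus $\alpha_K$ maps the measure $\lambda\varrho_K^p\sigma$ to $\hb_K\psi$, regarded as a measure on ${\rm cl}\,\Omega$. The latter has no mass on $\partial\Omega$, so $K$ is tight. Dividing by $\hb_K$ and using (\ref{2.3}) and (\ref{3.1}), we get $\psi=\lambda S_K$. For $p\ne1$, a dilation removes $\lambda$. For $p=1$ we have $M=V/\sigma(\Omega_C)$ and hence $\lambda=\|\psi\|$.
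\end{proof}

\begin{lemma}\label{L4}
Let $p>1$, and let $K$ be tight with $V(K)<\infty$. If $L\in ps(C)$ and $S_K\le S_L$, then $L\subseteq K$.
\end{lemma}

\begin{proof}
Let $g:=(\hb_K-\hb_L)_+$ and $r:=(\varrho_K-\varrho_L)_+$. By (\ref{2.3}), we have $g(u)\ge r(v)|\langle u,v\rangle|$ for $u=\alpha_K(v)$, and $g(u)\le r(v)|\langle u,v\rangle|$ for $u=\alpha_L(v)$. Since $K$ is tight, (\ref{3.1}) gives
$$ \int r\varrho_K^{p-1}\,\D\sigma\le\int g\,\D S_K\le\int g\,\D S_L\le\int r\varrho_L^{p-1}\,\D\sigma.$$
The first integral is finite, and $\varrho_L^{p-1}<\varrho_K^{p-1}$ wherever $r>0$. Hence $r=0$ almost everywhere, and by continuity $\varrho_K\le\varrho_L$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec5}

The last assertion of the theorem and the sufficiency in (a) are contained in Lemma \ref{L3}. That $S_K$ is finite for all $q>n-1$ is proved in \cite[Sect.~3]{Sch24b}; it also follows from (\ref{6.1}) below.

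For the other two cases, choose compact sets $\omega_j\subset{\rm int}\,\omega_{j+1}$ with union $\Omega$ and $\varphi(\omega_1)>0$, and write $\varphi_j:=\varphi_{\omega_j}$.

\medskip
(b) Here $p=1$, and the necessity is Lemma \ref{L2}(a). Conversely, the condition implies $\|\varphi_j\|\le1$. Choose $u_j\in\Omega\setminus\omega_j$. The functional $\|\cdot\|$ is finite, monotone and sublinear on finite measures, and $\|\delta_{u_j}\|>0$. Hence $t\mapsto\|\varphi_j+t\delta_{u_j}\|$ is continuous and unbounded on $[0,\infty)$, and it takes the value $1$ at some $t_j$. Lemma \ref{L3} provides $K_j$ with
$$ S_{K_j}=\varphi_j+t_j\delta_{u_j}.$$
Dilations do not change $S_{K_j}$, so we may assume $b(K_j)=1$. A subsequence converges to some $K\in ps(C)$. On any given compact subset of $\Omega$, the measure $S_{K_j}$ agrees with $\varphi$ for large $j$. By Lemma \ref{L2}(c), $S_K=\varphi$.

\medskip
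(c) Now $p>1$. For a nonzero finite measure $\psi$, let $K_\psi$ be the tight pseudo-cone with finite covolume and $S_{K_\psi}=\psi$. It exists by Lemma \ref{L3} and is unique by Lemma \ref{L4}. We first note a counterpart of Ko{\l}odziej's subsolution theorem \cite{Kol}.

\begin{lemma}\label{L5}
Let $p>1$. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\varphi=S_K$ for some $K\in ps(C)$;
\item[\rm(ii)] $\varphi\le S_L$ for some $L\in ps(C)$;
\item[\rm(iii)] $\sup_jb(K_{\varphi_j})<\infty$.
\end{itemize}
If they hold, there is a solution $K$ that contains every $L$ as in {\rm(ii)}.
\end{lemma}

\begin{proof}
Trivially, (i) implies (ii). If (ii) holds, then $L\subseteq K_{\varphi_j}$ for all $j$ by Lemma \ref{L4}, which gives (iii). The same lemma shows that the sets $K_{\varphi_j}$ decrease, so $b(K_{\varphi_j})\ge b(K_{\varphi_1})$. If (iii) holds, a subsequence therefore converges to some $K$. Then $S_K=\varphi$ by Lemma \ref{L2}(c), and $K$ contains every $L$ as in (ii).
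\end{proof}

Let $B(r,s):=\int_r^s(\tau^{p-1}-r^{p-1})\,\D\tau\ge0$. Lemma \ref{L2}(a) gives, for $L$ with $V(L)<\infty$,
$$ \int\hb_L\,\D\psi-V(L)\le\Big(1-\frac1p\Big)\int\varrho_{K_\psi}^p\,\D\sigma-\int B(\varrho_{K_\psi},\varrho_L)\,\D\sigma,$$
with equality for $L=K_\psi$. So the supremum defining $\En(\psi)$ is finite and is attained at $K_\psi$, and
\begin{equation}\label{5.1}
\int\hb_L\,\D\psi-V(L)\le\En(\psi)-\int B(\varrho_{K_\psi},\varrho_L)\,\D\sigma.
\end{equation}

Testing $\En(\psi+\delta_{-\vv})$ with $K_\psi$, we find
$$ \En(\psi+\delta_{-\vv})-\En(\psi)\ge\hb_{K_\psi}(-\vv)\ge\kappa(-\vv)\,b(K_\psi).$$
Hence condition (c) implies (iii) of Lemma \ref{L5}, and a solution exists.

Conversely, let $\varphi=S_K$. Fix a compact set $\eta\subset\Omega_C$ with $\sigma(\eta)>0$, and put $R:=\max_\eta\varrho_K$. Let $\psi=\varphi_\omega$ with $\omega$ compact. We may assume $\psi\ne0$, since otherwise the difference in (c) is the constant $\En(\delta_{-\vv})$. By Lemma \ref{L4}, $\varrho_{K_\psi}\le R$ on $\eta$. If $b(L)\ge R$, it follows that $B(\varrho_{K_\psi},\varrho_L)\ge B(R,b(L))$ on $\eta$. From (\ref{5.1}) and $\hb_L(-\vv)\le b(L)$ we conclude that
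$$ \En(\psi+\delta_{-\vv})-\En(\psi)\le\sup_{s\ge R}\{s-\sigma(\eta)B(R,s)\}.$$
The right side does not depend on $\omega$, and it is finite because $p>1$. This completes the proof of Theorem \ref{T1}. \hfill$\Box$

\section{Monge--Amp\`ere measures}\label{sec6}

For a convex function $f$ on an open convex subset of $\R^d$, let $\M_f(\beta):=|\partial f(\beta)|$ be its Monge--Amp\`ere measure, where $|\cdot|$ denotes Lebesgue measure. If $f_j\to f$ locally uniformly, then $\M_{f_j}\to\M_f$ vaguely \cite[Sect.~2.1]{Fig}. In particular, $\limsup\M_{f_j}(A)\le\M_f(A)$ for compact $A$.

For $K\in ps(C)$, put $f_K(x):=h_K(x-\vv)$ for $x\in D$. This is a bounded negative convex function. Conversely, every such function $f$ is of this form: the closure of its homogeneous extension is sublinear and nonpositive with domain $C^\circ$, and so it is the support function of a $C$-pseudo-cone.

The boundary of $K$ is the graph of a convex function over $\vv^\perp$, whose Lipschitz constant is bounded in terms of $C$ and $\vv$. The face of $K$ with normal $x-\vv$ projects onto $\partial f_K(x)$ (compare \cite[Sect.~3]{SZ}). If $y\in\partial K$ lies over $\xi\in\vv^\perp$, then $\|y\|$ is comparable to $1+\|\xi\|$. Therefore
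\begin{equation}\label{6.1}
c^{-1}S_K(\beta)\le\int_{\partial f_K(\beta)}(1+\|\xi\|)^{-q}\,\D\xi\le c\,S_K(\beta)
\end{equation}
for Borel sets $\beta\subset D$. The constant may depend on $K$, but for $q=0$ it depends only on $C,\vv,\Theta$.

For a cross $(x,z)$ we write $P_z:={\rm conv}\{\pm z_1,\dots,\pm z_d\}$ and
$$ \Delta f(x,z):=\frac1{2d}\sum_{i=1}^d\big(f(x+z_i)+f(x-z_i)\big)-f(x).$$

\begin{lemma}\label{L6}
Let $f:D\to\R$ be convex, and let $\varphi$ be a Borel measure on $D$, finite on compact sets.

{\rm(a)} If $\varphi\le\M_f$, then $\gamma(x,z)\le8d\,\Delta f(x,z)$ for all crosses.

{\rm(b)} If $\gamma(x,z)\le\Delta f(x,z)$ for all crosses, then $\varphi\le c\,\M_f$, where $c$ depends only on $d$.
\end{lemma}

In (b), no doubling property of $\M_f$ is available. We regularize $f$ by a logarithmic Laplace transform. This transform and the slow variation of its Hessian are familiar from work of Klartag \cite{Kla} and of Bubeck and Eldan \cite{BE}. We use the following standard fact (see, e.g., \cite[Thm.~2]{KS}). There are constants $a,c_1,c_2>0$, depending only on $d$, such that every continuous log-concave probability density $\phi$ on $\R^d$ with mean zero and identity covariance satisfies
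\begin{equation}\label{6.2}
\phi(\eta)\le c_1e^{-2a\|\eta\|},\qquad\sup\phi\ge c_2.
\end{equation}
The second inequality is immediate from Chebyshev's inequality.

\begin{proof}[Proof of Lemma $\ref{L6}$]
(a) We may assume $\det z\ne0$. After subtracting an affine function, we have $f\ge0$ and $f(x)=0$. Then $f\le2d\,\Delta f(x,z)$ on $x+P_z$. If $y\in x+\frac12P_z$ and $\xi\in\partial f(y)$, then $y\pm\frac12z_i\in x+P_z$, and so $|\langle\xi,z_i\rangle|\le4d\,\Delta f(x,z)$ for all $i$. These inequalities define a parallelepiped of volume $(8d\,\Delta f(x,z))^d/|\det z|$, which proves (a).

(b) All constants $c,c_i$ in this proof depend only on $d$. It suffices to show $\varphi(A)\le c\,\M_f(A)$ for compact $A\subset D$. Choose an open convex set $U$ with $A\subset U$ and ${\rm cl}\,U\subset D$. Extend $f|_U$ to a convex Lipschitz function on $\R^d$, add $\varepsilon\|x\|^2$, and call the result $w$. Then $\gamma\le\Delta w$ for all crosses in $U$. It is enough to prove $\varphi(A)\le c\,\M_w(A)$, since we can then let $\varepsilon\to0$.

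The Legendre transform $w^*$ is finite and superlinear. For $t>0$ define
$$ w_t(x):=t\log\int_{\R^d}\exp\Big(\frac{\langle x,\xi\rangle-w^*(\xi)}t\Big)\,\D\xi.$$
As $t\to0$, these smooth convex functions converge to $w^{**}=w$ pointwise, and hence locally uniformly. Fix $t$, and let $m_x$ and $\Sigma_x$ be the mean and the covariance matrix of the log-concave probability density
$$ \xi\mapsto\exp\big((\langle x,\xi\rangle-w^*(\xi)-w_t(x))/t\big).$$
Then $\nabla^2w_t(x)=\Sigma_x/t$. For the ellipsoid $E_x:=\{e\in\R^d:\|\Sigma_x^{1/2}e\|\le at\}$ we thus have
\begin{equation}\label{6.3}
\det\nabla^2w_t(x)=c_3t^d|E_x|^{-2}.
\end{equation}

Let $\phi$ be the density of $\eta=\Sigma_x^{-1/2}(\xi-m_x)$. For $e\in E_x$, put
$$\phi_e(\eta):=\phi(\eta)\exp\langle\Sigma_x^{1/2}e/t,\eta\rangle.$$
By (\ref{6.2}), $\phi_e(\eta)\le c_1e^{-a\|\eta\|}$, and $\int\phi_e\ge1$ by Jensen's inequality. The probability density $\phi_e/\int\phi_e$ therefore has bounded second moments and bounded one-dimensional marginal densities. Its covariance matrix, which is $\Sigma_x^{-1/2}\Sigma_{x+e}\Sigma_x^{-1/2}$, is thus bounded above and below by positive constant multiples of the identity. This means that, with some $c_4\ge1$,
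\begin{equation}\label{6.4}
c_4^{-1}E_x\subseteq E_{x+e}\subseteq c_4E_x\quad\mbox{for }e\in E_x.
\end{equation}
Next, $w^{**}=w$ gives
$$ \sup\phi_e=(\det\Sigma_x)^{1/2}\exp\big((w(x+e)-w_t(x)-\langle e,m_x\rangle)/t\big).$$
This is at most $c_1$ for $\pm e$ and at least $c_2$ for $e=o$. Hence
\begin{equation}\label{6.5}
w(x+e)+w(x-e)-2w(x)\le c_5t\quad\mbox{for }e\in E_x.
\end{equation}
The left side is at least $2\varepsilon\|e\|^2$. So the diameter of $E_x$ tends to zero with $t$, uniformly in $x$.

Let $A'\subset U$ be a compact neighbourhood of $A$. Take $t$ so small that $x+E_x\subset U$ for $x\in A'$ and $y+E_y\subset A'$ for $y\in A$. For $x\in A'$, let $z_1,\dots,z_d$ be principal semi-axes of $E_x$. Then $\frac12P_z\supseteq\theta E_x$ with $\theta:=1/(2\sqrt d)$. The hypothesis and (\ref{6.5}) give $|E_x|\,\varphi(x+\theta E_x)\le c_6t^d$. By (\ref{6.3}),
$$ \int_{A'}\frac{\varphi(x+\theta E_x)}{|E_x|}\,\D x\le c_7\,\M_{w_t}(A').$$
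If $y\in A$ and $x\in y+(\theta/c_4)E_y$, then (\ref{6.4}) shows that $y\in x+\theta E_x$ and $|E_x|\le c_4^d|E_y|$. By Fubini's theorem, the last integral is therefore at least $\theta^dc_4^{-2d}\varphi(A)$. Thus $\varphi(A)\le c\,\M_{w_t}(A')$. We let $t\to0$ and then shrink $A'$ to $A$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec7}

(a) Write $W:=W_\varphi$. Grafting trees onto the $2d$ points of a cross shows that
\begin{equation}\label{7.1}
W(x)\ge\gamma(x,z)+\frac1{2d}\sum_{i=1}^d\big(W(x+z_i)+W(x-z_i)\big)
\end{equation}
for all crosses. By induction on the height of the tree, $W$ is the smallest function $D\to[0,\infty]$ with this property.

Suppose that $S_K=\varphi$. By (\ref{6.1}) and Lemma \ref{L6}(a), the nonnegative function $-cf_K$ satisfies (\ref{7.1}) for a suitable $c=c(C,\vv,\Theta)$. Hence
\begin{equation}\label{7.2}
W\le-cf_K<\infty.
\end{equation}

Conversely, suppose that $W(x_0)<\infty$ for some $x_0\in D$. The choice $z_1=\dots=z_d$ in (\ref{7.1}) shows that $W$ is midpoint concave. For $y\in D$ and $y_k:=x_0+2^{-k}(y-x_0)$ we get $W(y_k)\ge2^{-k}W(y)$. For large $k$, the point $2x_0-y_k$ lies in $D$, and so $W(x_0)\ge\frac12W(y_k)$. Thus $W$ is finite everywhere. Being midpoint concave and bounded below, it is concave. Since $\varphi\ne0$, it is positive.

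By (\ref{7.1}), Lemma \ref{L6}(b) applies to $f=-W$. In view of (\ref{6.1}), there are a constant $c=c(C,\vv,\Theta)$ and a set $L\in ps(C)$ with $f_L=-cW$ and $S_L\ge\varphi$. Lemma \ref{L5} provides a largest solution $K$, and $K\supseteq L$. Hence $-f_K\le cW$. Together with (\ref{7.2}), this proves the criterion and the two-sided estimate.

Finally, $h_K$ is lower semicontinuous, nonpositive, and continuous along segments in $C^\circ$. So a set $K\in ps(C)$ is $C$-asymptotic if and only if $f_K(x)\to0$ as $x\to\partial D$. The last assertion of (a) now follows from the two estimates.

\medskip
(b) Here $D$ is an interval. Put $m(x):=\varphi((0,x])$ for $x\ge0$ and $m(x):=-\varphi((x,0])$ for $x<0$. The identification of $D$ with $\Omega$ is bi-Lipschitz, so the stated condition means that $|m|^{1/(1-q)}$ is integrable over $D$. The function $H(\xi):=\int_0^\xi(1+|s|)^{-q}\,\D s$ is an increasing bijection of $\R$, and $1+|H(\xi)|$ is comparable to $(1+|\xi|)^{1-q}$.

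If $S_K=\varphi$, then (\ref{6.1}) gives $|m(x)|\le c\,|H(f_K'(x))-H(f_K'(0))|$, where we use right derivatives. Hence $|m|^{1/(1-q)}\le c'(1+|f_K'|)$. This is integrable, since $f_K$ is convex and bounded.

Conversely, if $|m|^{1/(1-q)}$ is integrable, then $f(x):=\int_0^xH^{-1}(m(s))\,\D s$ is convex and bounded, and
$$\int_{\partial f(\beta)}(1+|\xi|)^{-q}\,\D\xi=\varphi(\beta)$$
for Borel sets $\beta$. After subtracting a constant, we have $f=f_L$ with $L\in ps(C)$. By (\ref{6.1}), a dilate of $L$ satisfies (ii) of Lemma \ref{L5}. \hfill$\Box$

\section{Minkowski sums}\label{sec8}

In this section we assume that $q>d$, that is, $p<1$, and that $N:=\Theta^{-1/q}$ is convex. Being homogeneous of degree one, $N$ is then subadditive. For $t,r>0$ let
$$ G_t(r):=\Big(\frac{1+tr^{q/d}}{1+t}\Big)^d\Big(\frac{1+tr}{1+t}\Big)^{-q}.$$
Since $r\mapsto r^{q/d}$ is strictly convex, we have $G_t(r)\ge1$, with equality only for $r=1$.

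The first lemma records McCann's transport proof of the Borell--Brascamp--Lieb inequality, with its remainder. We apply it to facets, whose dimension $d$ is smaller than $q$.

\begin{lemma}\label{L7}
Let $F_0,F_1\subset C\setminus\{o\}$ be compact convex sets in parallel hyperplanes, with $\int_{F_0}\Theta\,\D\Ha^d=\int_{F_1}\Theta\,\D\Ha^d>0$. There is a map $T$ carrying $\Theta\Ha^d|_{F_0}$ to $\Theta\Ha^d|_{F_1}$ such that, with $r(y):=N(Ty)/N(y)$ and for all $t>0$,
$$ \int_{F_0+tF_1}\Theta\,\D\Ha^d\ge(1+t)^{p-1}\int_{F_0}G_t(r)\,\Theta\,\D\Ha^d.$$
\end{lemma}

\begin{proof}
Identify the hyperplanes by a translation, and let $T$ be the Brenier map. We use the following facts from \cite[Sect.~4]{McC}. Almost everywhere on $F_0$, the map $T$ has a symmetric, positive definite derivative with $\det\nabla T(y)=\Theta(y)/\Theta(Ty)=r(y)^q$. The map $y\mapsto y+tTy$ is injective, and the change of variables formula gives
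$$ \int_{F_0+tF_1}\Theta\,\D\Ha^d\ge\int_{F_0}\Theta(y+tTy)\det(I+t\nabla T(y))\,\Ha^d(\D y).$$
By subadditivity, $\Theta(y+tTy)\ge(1+tr)^{-q}\Theta(y)$. By Minkowski's determinant inequality, $\det(I+t\nabla T)\ge(1+tr^{q/d})^d$. Since $d-q=p-1$, the assertion follows.
\end{proof}

For the rest of the section, $K$ and $L$ are tight and $S_K=S_L=:\varphi$. This measure is nonzero and finite. Choose Borel maps $\pi_j:\Omega\to\Omega$ with finite range and $\|\pi_j(u)-u\|\le1/j$, and let $\psi_j$ be the image of $\varphi$ under $\pi_j$. If continuous functions $g_j$ on $\Omega$ are uniformly bounded and converge to $g$ locally uniformly, then bounded convergence gives
\begin{equation}\label{8.1}
\int g_j\,\D\psi_j=\int g_j\circ\pi_j\,\D\varphi\to\int g\,\D\varphi.
\end{equation}

\begin{lemma}\label{L8}
There are $K_j\in ps(C)$ with $K_j\to K$ and
$$ S_{K_j}(\{u\})\ge\big(\hb_K(u)/\hb_{K_j}(u)\big)^{2-p}\,\psi_j(\{u\})\quad\mbox{for }u\in\Omega.$$
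\end{lemma}

\begin{proof}
The measure $\sigma':=\varrho_K^{p-2}\sigma$ is finite. Define $S'$ by (\ref{3.1}), with $(p,\sigma)$ replaced by $(2,\sigma')$. Then $S'_K=S_K=\varphi$. By Lemma \ref{L3} and the Remark in Section \ref{sec3}, there are tight sets $K_j$ with $S'_{K_j}=\psi_j$. We have
$$ b(K_j)^2\sigma'(\Omega_C)\le\int\varrho_{K_j}^2\,\D\sigma'=\int\hb_{K_j}\,\D\psi_j\le b(K_j)\varphi(\Omega),$$
so $b(K_j)$ is bounded. It is bounded away from zero by Lemma \ref{L2}(b), applied to a compact set whose interior has positive $\varphi$-measure. Four applications of Lemma \ref{L2}(a) give
$$ \int(\varrho_{K_j}-\varrho_K)^2\,\D\sigma'\le\int(\hb_{K_j}-\hb_K)\,\D(\psi_j-\varphi).$$
Along any convergent subsequence of $(K_j)$, the right side tends to zero by (\ref{8.1}), and by Fatou's lemma the limit is $K$. Hence $K_j\to K$ by Lemma \ref{L1}.

If $\alpha_{K_j}(v)=u$, then $\varrho_K(v)/\varrho_{K_j}(v)\ge\hb_K(u)/\hb_{K_j}(u)$ by (\ref{2.3}). The asserted inequality now follows from
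$$\varrho_{K_j}^{p-1}\,\sigma=(\varrho_K/\varrho_{K_j})^{2-p}\,\varrho_{K_j}\,\sigma'. \qedhere$$
\end{proof}

\begin{lemma}\label{L9}
For $t>0$ we have $S_{K+tL}\ge(1+t)^{p-1}\varphi$. If equality holds for some $t>0$, then $S^{\Theta'}_{n-1}(K,\cdot)=S^{\Theta'}_{n-1}(L,\cdot)$ for every weight $\Theta'=N^{-q'}$, $q'\in\R$.
\end{lemma}

\begin{proof}
Choose $K_j\to K$ and $L_j\to L$ according to Lemma \ref{L8}. Let $g\ge0$ be continuous with compact support $\omega\subset\Omega$. The support functions converge uniformly on $\omega$. Hence there are numbers $\varepsilon_j\in(0,1)$ with $\varepsilon_j\to0$ and the following property. For each atom $u\in\omega$ of $\psi_j$, there are compact convex sets
$$F_0(u)\subseteq F(K_j,u),\qquad F_1(u)\subseteq F(L_j,u),$$
both of $\Theta$-weighted area $(1-\varepsilon_j)\psi_j(\{u\})$.

We apply Lemma \ref{L7} to each of these pairs. The sets $F_0(u)$ overlap only in null sets, so the maps $T$ and the functions $r$ combine to a map $T_j$ and a function $r_j$. Put
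$$ \mu_j:=\sum_ug(u)\,\Theta\Ha^d|_{F_0(u)}.$$
Since $F_0(u)+tF_1(u)\subseteq F(K_j+tL_j,u)$, we obtain
$$ (1+t)^{1-p}\int g\,\D S_{K_j+tL_j}\ge\int G_t(r_j)\,\D\mu_j\ge\int\D\mu_j=(1-\varepsilon_j)\int g\,\D\psi_j.$$
Lemma \ref{L2}(c) and (\ref{8.1}) yield the first assertion.

Suppose that equality holds for some $t$. Then $\int(G_t(r_j)-1)\,\D\mu_j\to0$. By (\ref{2.2}), all faces of $K_j$ and $L_j$ with normals in $\omega$ lie in one compact subset of $C\setminus\{o\}$. So the values of $r_j$ lie in one compact subset of $(0,\infty)$, and it follows that
\begin{equation}\label{8.2}
\int|r_j^{q-q'}-1|\,\D\mu_j\to0.
\end{equation}
The measure $\mu_j$ is dominated by $g(\nu_{K_j})\Theta\Ha^d|_{\partial K_j}$, and its image under $T_j$ is dominated by $g(\nu_{L_j})\Theta\Ha^d|_{\partial L_j}$. The total masses of all four measures tend to $\int g\,\D\varphi$. As $\Theta'=N^{q-q'}\Theta$, this gives
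\begin{align*}
\int g\,\D S^{\Theta'}_{n-1}(K_j,\cdot)&=\int N^{q-q'}\,\D\mu_j+o(1),\\
\int g\,\D S^{\Theta'}_{n-1}(L_j,\cdot)&=\int(r_jN)^{q-q'}\,\D\mu_j+o(1).
\end{align*}
The second assertion follows from (\ref{8.2}) and Lemma \ref{L2}(c), applied to $\Theta'$.
\end{proof}

\begin{lemma}\label{L10}
We have $V(K)=V(L)=V(\frac12(K+L))$, and $S_{K+tL}=(1+t)^{p-1}\varphi$ for almost all $t>0$.
\end{lemma}

\begin{proof}
Write $\varrho_t:=\varrho_{K+tL}$ for $t\ge0$. By (\ref{2.3}), the function $t\mapsto\varrho_t(v)$ is convex and increasing, and $\varrho_K\le\varrho_t\le\varrho_K+t\varrho_L$. Its right derivative satisfies $\dot\varrho_t(v)\ge\hb_L(u)/|\langle u,v\rangle|$ for $u=\alpha_{K+tL}(v)$. Using (\ref{3.1}), Lemma \ref{L9} and the tightness of $L$, we get
\begin{equation}\label{8.3}
\int\varrho_t^{p-1}\dot\varrho_t\,\D\sigma\ge\int\hb_L\,\D S_{K+tL}\ge(1+t)^{p-1}\int\hb_L\,\D\varphi=(1+t)^{p-1}\int\varrho_L^p\,\D\sigma.
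\end{equation}
We integrate the difference of the two outer terms over $0<t<s$. This shows that
$$ \Gamma(s):=V(K+sL)-V(K)-V((1+s)L)+V(L)$$
is nonnegative and increasing. Further,
$$ V(K+sL)-V((1+s)L)\le\int\big(\Psi(\varrho_K+s\varrho_L)-\Psi(s\varrho_L)\big)\,\D\sigma.$$
The right side is finite for $s=1$, because $\varrho_K+\varrho_L\le2\max\{\varrho_K,\varrho_L\}$ and $V$ is finite. Since $p<1$, the integrand decreases to zero as $s\to\infty$. Therefore
$$0\le\Gamma(s)\le V(L)-V(K)\quad\mbox{for all }s>0.$$
By symmetry, $V(K)=V(L)$, and thus $\Gamma=0$. From $\Gamma(1)=0$ we get $V(K+L)=V(2L)$, hence $V(\frac12(K+L))=V(L)$. Moreover, equality holds throughout (\ref{8.3}) for almost all $t$. Since $\hb_L>0$ on $\Omega$, equality then holds in Lemma \ref{L9}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{sec9}

(a) Let $Z:=\frac12(K+L)$. By Lemmas \ref{L9} and \ref{L10}, the sets $K$ and $L$ have the same weighted surface area measure for each weight $N^{-q'}$. For $q'>n$, this weight again satisfies the assumptions of Section \ref{sec8}. Applying Lemma \ref{L10} to it, we find
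$$ \int_KN^{-q'}\,\D\Ha^n=\int_LN^{-q'}\,\D\Ha^n=\int_ZN^{-q'}\,\D\Ha^n\quad\mbox{for all }q'>n.$$
Restrict the measure $N^{-(n+1)}\Ha^n$ to $K$, $L$ and $Z$, and take the images under $1/N$. These are finite measures on $\R$ with bounded supports and equal moments, so they coincide. Consequently, the compact convex sets
$$ K^s:=K\cap\{N\le s\},\qquad L^s:=L\cap\{N\le s\},\qquad Z^s:=Z\cap\{N\le s\}$$
have the same volume, for each $s$. It is positive for large $s$.

Since $N$ is convex, $\frac12(K^s+L^s)\subseteq Z^s$. Hence equality holds in the Brunn--Minkowski inequality for $K^s$ and $L^s$, and $K^s=L^s+z_s$ with a vector $z_s$ (see \cite[Thm.~7.1.1]{Sch14}). For fixed $u\in\Omega$ and large $s$ we have $\langle z_s,u\rangle=h_K(u)-h_L(u)$. Using $n$ linearly independent vectors $u$, we see that $z_s=z$ is constant for $s\ge s_0$, say. Thus $K=L+z$.

If $K$ and $L$ are $C$-asymptotic, then $z$ is orthogonal to $\partial\Omega$. This set spans $\R^n$, so $z=o$. In any case, $K^s=L^s+z$ for $s\ge s_0$ implies that $N(y+z)=N(y)$ for all $y\in L$ with $N(y)>s_0$. If $N$ is the Euclidean norm, this again forces $z=o$.

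\medskip
(b) Let $\omega=\{u_1,u_2\}$. The function $k(v):=\langle u_1,v\rangle/\langle u_2,v\rangle$ maps $\Omega_C$ onto an open interval $(a_0,a_1)$ with $a_0>0$, and its level sets are null sets. For $r$ in this interval, let
$$ K_r:=\{y\in C:|\langle y,u_1\rangle|\ge r,\ |\langle y,u_2\rangle|\ge1\}\in\K(C,\omega).$$
We have $\alpha_{K_r}=u_1$ on $\{k<r\}$ and $\alpha_{K_r}=u_2$ on $\{k>r\}$. By (\ref{3.1}), the measure $S_{K_r}$ is concentrated on $\omega$, and
$$ R(r):=\frac{S_{K_r}(\{u_1\})}{S_{K_r}(\{u_2\})}=r^{p-1}\,\frac{\int_{\{k<r\}}|\langle u_1,v\rangle|^{-p}\Theta(v)\,\D v}{\int_{\{k>r\}}|\langle u_2,v\rangle|^{-p}\Theta(v)\,\D v}.$$
The function $R$ is continuous and tends to zero as $r\to a_0$.

Fix $a_0<r_1<r_2<a_1$, and for unit vectors $v\in C$ define
$$\Theta(v):=\varepsilon+{\rm dist}(k(v),[r_1,r_2]).$$
We extend $\Theta$ homogeneously of degree $-q$. As $\varepsilon\to0$, the quotient $R(r_2)/R(r_1)$ tends to $(r_2/r_1)^{p-1}<1$. So we can fix $\varepsilon>0$ with $R(r_2)<R(r_1)$, and then there is $r_0<r_1$ with $R(r_0)=R(r_2)$. Since $p\ne1$, a suitable dilate $K$ of $K_{r_0}$ has the same weighted surface area measure as $L:=K_{r_2}$. The ratio $\hb(u_1)/\hb(u_2)$ equals $r_0$ for $K$ and $r_2$ for $L$, so $K\ne L$. Both sets are $C$-asymptotic, and hence they are not translates of each other. \hfill$\Box$

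\vspace{3mm}

Translations cannot be excluded in the first assertion of Theorem \ref{T3}(a). All outer unit normals of the pseudo-cone
$$ A:=\Big\{y\in{\rm int}\,C:\int_{C^\circ}e^{\langle x,y\rangle}\,\D x\le1\Big\}$$
lie in $\Omega$. For small $z\in\vv^\perp$, the sets $A+\vv+z$ are therefore tight, and for the weight $\langle y,\vv\rangle^{-q}$ they all have the same weighted surface area measure.

For $n\ge3$ and $0\ne q<n-1$, the only necessary and sufficient condition we have obtained is the variational one of Theorem \ref{T1}(c), together with its reformulations in Lemma \ref{L5}. We do not know a criterion as explicit as that of Theorem \ref{T2} in this range.

\end{document}
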